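\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmT}{Theorem T}
\newtheorem*{thmN}{Theorem N}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mer}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\title{Polar Roots and Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuo and Parusi\'nski located the Newton-Puiseux roots of the Jacobian $J=f_yg_x-f_xg_y$ relative to the tree model of the pair $(f,g)$. We derive their Theorems T, N, and C (\S\ref{Results}) from the partial fraction expansion of $yJ/fg$. The expansion assigns a rational number, the \emph{charge}, to each root of $fg$, and the determinants in the three theorems turn out to be sums of charges (\S\ref{Lemmas}). The theorems then follow by comparing leading terms (\S\ref{Proofs}). The same proof covers the meromorphic case, where one statement needs a proviso (\S\ref{Disc}).
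\end{abstract}

\maketitle

Let $f,g\in\C\{x,y\}$ be non-zero germs vanishing at the origin, and factor them as
\begin{equation}\label{fg}
f=u_1\,y^{E_1}\prod_{i=1}^p[x-\alpha_i(y)],\qquad
g=u_2\,y^{E_2}\prod_{j=1}^q[x-\beta_j(y)].
\end{equation}
Here $u_1,u_2$ are units, and the roots $\alpha_i,\beta_j$ are fractional power series of positive order. We list these roots together as $\lambda_1,\dots,\lambda_N$ and assume, as in \cite{KP}, that they are distinct. Put
\[
J:=f_yg_x-f_xg_y,\qquad \nu_F(\xi):=O_y\bigl(F(\xi(y),y)\bigr),
\]
where $O_y$ is the order in $y$.

\begin{defn}
A \emph{polar root} is a Newton-Puiseux root of $J$, of positive order, different from every $\lambda_k$. The \emph{charges} of the roots of $fg$ are
\[
\kappa(\alpha_i):=-\nu_g(\alpha_i),\qquad \kappa(\beta_j):=\nu_f(\beta_j).
\]
\end{defn}

The main results of Kuo and Parusi\'nski \cite{KP}, Theorems T, N, and C, count the polar roots at the various places of a tree built from the $\lambda_k$. They extend the lemma of Kuo and Lu \cite{KL} on the roots of $f_x$. That lemma can be read off from the formula $f_x/f=\sum 1/(x-\alpha_i)+\text{holomorphic}$. Our observation is that \emph{a pair of functions satisfies a formula of the same shape}:
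\[
\frac{yJ}{fg}=\sum_{k=1}^N\frac{\kappa(\lambda_k)+O(y^+)}{x-\lambda_k(y)}+\text{holomorphic}.
\]
This one identity serves all the bars of the tree at once. Theorem T is its leading term on a bar, Theorem N comes from adding charges, and Theorem C is a subtraction.

\smallskip
\emph{Earlier arguments expand the Jacobian bar by bar.} In \cite{KP} it is split, on each bar, into a main term and a remainder. The remainder is controlled by logarithmic derivatives along arcs, and the roots are counted by Rouch\'e's theorem. Corral \cite{Co} recovers the decomposition of the Jacobian curve within a more general theory of foliations, based on Camacho-Sad indices.

The shortest alternative we know uses the classical formula for the initial form of a Jacobian, \cite[(JE1)--(JE3)]{AA}, \cite[Lemma 2]{GG}, which those papers apply to special configurations of roots; see also \cite{As}. To reach the three theorems in that way, or in the way of \cite{KP}, one makes three computations:
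\begin{itemize}
\item[(a)] the leading term of $J$ in coordinates adapted to a bar, from those of $f$ and $g$;
\item[(b)] the value of $J$ along each $\lambda_k$, to know that the roots counted are polar;
\item[(c)] the variation of the orders of $f$ and $g$ up the tree.
\end{itemize}
The central one is (a), and it is the one we dispense with. Our two lemmas are precise forms of (b) and (c), and partial fractions supply the rest. In particular, $f$ and $g$ are differentiated only along the $\lambda_k$.

The ingredients are old. The charges imitate B\^ocher's description \cite{Bo} of the Jacobian of two binary forms (\S\ref{Special}). The evaluation of $J$ along a root is the usual step in the proof of Teissier's lemma \cite{Te}. Reading roots from a leading coefficient is Newton's method; compare \cite[Lemma 1]{GG}.

Only two results are quoted without proof (see \cite[Chapter 1]{Ca}). The Newton-Puiseux theorem factors every non-zero germ as in \eqref{fg}, the product being a Weierstrass polynomial in $x$. The Weierstrass division theorem writes every $K\in\C\{x,y\}$ as $HP+S$, where $P$ is a given Weierstrass polynomial, $H\in\C\{x,y\}$, $S\in\C\{y\}[x]$, and $\deg_xS<\deg_xP$.

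\smallskip\noindent
\textbf{Conventions:} An \emph{arc} is a fractional power series in $y$, and $O(\xi,\eta):=O_y(\xi-\eta)$. The symbol $O(y^+)$ stands for an arc of positive order, possibly zero, and ``$+\cdots$'' for terms of higher order in $y$. Roots of $J$ are counted with multiplicities.

\section{The tree model.}\label{Tree}

We recall the tree $T(f,g)$ of \cite{KP}. A \emph{bar} $B$ has a height $h(B)$ and carries an arc $\lambda_B$. An arc $\xi$ \emph{climbs over $B$ at} $a\in\C$ if
\[
\xi(y)=\lambda_B(y)+ay^{h(B)}+\cdots.
\]
If there is no such $a$, then $O(\xi,\lambda_B)<h(B)$, and $\xi$ is \emph{bounded} by $B$. The set of those $\lambda_k$ which climb over $B$ at $a$, when not empty, is the \emph{trunk growing on $B$ at $a$}. Its \emph{bimultiplicity} is $[s,t]$ if it holds $s$ roots of $f$ and $t$ roots of $g$.

The bars are produced recursively. The \emph{ground bar} $B_*$ has $h(B_*)=0$ and $\lambda_{B_*}=0$, so its only trunk consists of all the $\lambda_k$. Suppose a trunk $T$ with at least two elements grows on $B$ at $a$. On top of $T$ we put a bar $B^*$, the \emph{postbar of $B$ supported at $a$}. Its height is the least contact order between elements of $T$, and $\lambda_{B^*}$ is the sum of their common terms of order less than $h(B^*)$. Since $h(B^*)>h(B)$, an arc climbing over $B^*$ climbs over $B$ at $a$. Hence \emph{the trunks growing on $B^*$ form a partition of $T$}.

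A trunk with one element ends in a postbar of infinite height. Unless the contrary is said, a bar has finite height.

\section{The main results.}\label{Results}

For $F=f,g$, let $\nu_F(B):=\nu_F(\lambda_B+zy^{h(B)})$, with $z$ generic. On the ground bar this means $\nu_f(B_*)=E_1$, $\nu_g(B_*)=E_2$. If a trunk of bimultiplicity $[s,t]$ grows on $B$ at $a$, put
\[
\tau_B(a):=s+t,\qquad
\Delta_B(a):=\begin{vmatrix}\nu_f(B)&s\\ \nu_g(B)&t\end{vmatrix}.
\]
Such a point $a$ is \emph{collinear} if $\Delta_B(a)=0$, and \emph{non-collinear} otherwise. Where no trunk grows, put $\tau_B(a)=\Delta_B(a)=0$. The rational function of $B$ is
\[
\mer_B(z):=\sum_{a}\frac{\Delta_B(a)}{z-a}.
\]
The bar is \emph{collinear} if $\mer_B\equiv0$, and \emph{non-collinear} otherwise.

Suppose $B$ is non-collinear. The poles of $\mer_B$ are the non-collinear points; let $n(B)$ be their number. Let $m_B(a)\ge0$ be the multiplicity of $a$ as a zero of $\mer_B$. Let $\mu_B(a)$ be the order of $\mer_B$ at $a$, which is $-1$ at a pole and $m_B(a)$ elsewhere. Finally, let $\T_B(a)$ be the number of polar roots climbing over $B$ at $a$. The sums of $\tau_B,m_B,\mu_B,\T_B$ over $\C$ are written $\tau(B),m(B),\mu(B),\T(B)$. Thus
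\[
\mu(B)=m(B)-n(B)
\]
is the degree of the numerator of $\mer_B$ minus that of the denominator.

The following theorems are those of \cite[\S2]{KP}.

\begin{thmT}
For every non-collinear bar $B$ and every $a\in\C$,
\[
\T_B(a)=\tau_B(a)+\mu_B(a).
\]
Hence $\T(B)=\tau(B)+\mu(B)$.
\end{thmT}

\begin{thmN}
Let $a$ be a non-collinear point of $B$, supporting the postbar $B^*$. If $h(B^*)$ is finite, then $B^*$ is non-collinear,
\[
m(B^*)+1=n(B^*),
\]
and all polar roots climbing over $B$ at $a$ climb over $B^*$; equivalently, no polar root $\gamma$ has $h(B)<O(\gamma,\lambda_{B^*})<h(B^*)$. If $h(B^*)$ is infinite, no polar root climbs over $B$ at $a$.
\end{thmN}

\begin{defn}
Let $c$ be a collinear point of $B$. Non-collinear bars $\bar B_1,\dots,\bar B_l$ form a \emph{cover} of $c$ if
\begin{itemize}
\item[(i)] each $\bar B_i$ is reached from $B$ by a chain of postbars, the first supported at $c$, and all but the last collinear;
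\item[(ii)] each root in the trunk at $c$ climbs over exactly one $\bar B_i$.
\end{itemize}
\end{defn}

\begin{thmC}
Let $c$ be a collinear point of a non-collinear bar $B$, with cover $\bar B_1,\dots,\bar B_l$. The number of polar roots which climb over $B$ at $c$ and are bounded by all the $\bar B_i$ is
\[
m_B(c)+\sum_{i=1}^l[n(\bar B_i)-m(\bar B_i)].
\]
\end{thmC}

\section{Lemmas.}\label{Lemmas}

The first lemma does not involve the tree, and the second does not involve $J$.

\begin{lem}\label{fractions}
There is a germ $H\in\C\{x,y\}$ such that
\begin{equation}\label{key}
\frac{yJ}{fg}=H+\sum_{k=1}^N\frac{r_k(y)}{x-\lambda_k(y)},
\end{equation}
where
\begin{equation}\label{res}
r_k:=\frac{yJ}{(fg)_x}\bigg|_{x=\lambda_k(y)}=\kappa(\lambda_k)+O(y^+).
\end{equation}
\end{lem}

\begin{proof}
As $yJ=(yf_y)g_x-f_x(yg_y)$ is divisible by $y^{E_1+E_2}$, we have $yJ/fg=K/P$, with $K\in\C\{x,y\}$ and $P=\prod[x-\lambda_k]$. Divide, $K=HP+S$, and expand $S/P$ in partial fractions. The roots of $P$ being simple, the numerator over $x-\lambda_k$ is the value of $S/P_x$ at $x=\lambda_k$. There $S/P_x=K/P_x=yJ/(fg)_x$. This gives \eqref{key}.

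Suppose $\lambda_k=\beta$ is a root of $g$. Along $x=\beta(y)$ we have $g_y=-\beta'g_x$, so $J=g_x(f_y+\beta'f_x)$, while $(fg)_x=fg_x\ne0$. Therefore
\[
r_k=\frac{y\frac{d}{dy}f(\beta(y),y)}{f(\beta(y),y)}=\nu_f(\beta)+O(y^+).
\]
For a root of $f$, exchange $f$ and $g$, which changes the sign of $J$.
\end{proof}

Since $f$ and $g$ vanish at the origin, no charge is zero. By \eqref{res}, $J$ vanishes along no $\lambda_k$. Thus, as soon as there is a trunk, \emph{$J\not\equiv0$ and all its roots are polar}.

\begin{lem}\label{charge}
If the trunk $T$ grows on $B$ at $a$, then $\Delta_B(a)$ is its total charge:
\[
\Delta_B(a)=\sum_{\lambda\in T}\kappa(\lambda).
\]
\end{lem}

\begin{proof}
Let $h=h(B)$, let $[s,t]$ be the bimultiplicity of $T$, and take $\beta_j\in T$. By \eqref{fg},
\[
\nu_f(\beta_j)=E_1+\sum_{i=1}^pO(\alpha_i,\beta_j),\qquad
\nu_f(B)=E_1+\sum_{i=1}^p\min\{O(\alpha_i,\beta_j),h\}.
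\]
Now $O(\alpha_i,\beta_j)>h$ exactly when $\alpha_i\in T$. Summing over $\beta_j\in T$, we get
\[
\sum_{\beta_j\in T}\nu_f(\beta_j)=t\,\nu_f(B)+\sigma,\qquad
\sigma:=\sum_{\alpha_i,\beta_j\in T}[O(\alpha_i,\beta_j)-h].
\]
Symmetrically, $\sum_{\alpha_i\in T}\nu_g(\alpha_i)=s\,\nu_g(B)+\sigma$, with the same $\sigma$. Subtract.
\end{proof}

\section{Proofs.}\label{Proofs}

\begin{proof}[Proof of Theorem T]
If $B\ne B_*$, let $h=h(B)$. If $B=B_*$, let $h$ be a positive rational number smaller than the orders of all the roots of $fgJ$. Substitute
\[
x=\lambda_B(y)+zy^h
\]
in \eqref{key}, with $z$ an indeterminate. Both sides become fractional Laurent series in $y$ with coefficients in $\C(z)$. For any root $\xi$ of $fgJ$,
\[
x-\xi=\begin{cases}
(z-a)\,y^h+\cdots, &\text{if $\xi$ climbs over $B$ at $a$;}\\
b\,y^e+\cdots,\quad b\in\C^*,\ e<h, &\text{if $\xi$ is bounded by $B$.}
\end{cases}
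\]
Since $h>0$, a germ $F\in\C\{x,y\}$ becomes $F(0,0)+\cdots$.

On the right of \eqref{key}, the germ $H$ and the terms with $\lambda_k$ bounded by $B$ have order greater than $-h$. A root $\lambda_k$ climbing at $a$ contributes $\kappa(\lambda_k)(z-a)^{-1}y^{-h}+\cdots$. By Lemma \ref{charge}, the right side is $\mer_B(z)y^{-h}+\cdots$, and $\mer_B\not\equiv0$ by hypothesis.

On the left, factor $J$, $f$, and $g$, and multiply leading coefficients. A root climbing at $a$ gives $z-a$, and any other factor gives a non-zero constant. Equating the leading coefficients of the two sides,
\[
\mer_B(z)=\mathrm{const}\cdot\prod_{a}(z-a)^{\T_B(a)-\tau_B(a)}.
\]
Take the order at $z=a$.
\end{proof}

\begin{proof}[Proof of Theorem N]
By Theorem T, $\T_B(a)=\tau_B(a)-1$. This is $0$ if $h(B^*)$ is infinite. Otherwise the trunks on $B^*$ partition the trunk at $a$, so Lemma \ref{charge} gives
\[
\lim_{z\to\infty}z\,\mer_{B^*}(z)=\sum_b\Delta_{B^*}(b)=\Delta_B(a)\ne0.
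\]
Hence $B^*$ is non-collinear and $m(B^*)-n(B^*)=\mu(B^*)=-1$. By Theorem T again,
\[
\T(B^*)=\tau(B^*)-1=\tau_B(a)-1=\T_B(a).
\]
The polar roots counted on the left are among those counted on the right, so they are the same.
\end{proof}

\begin{proof}[Proof of Theorem C]
By (i), an arc climbing over some $\bar B_i$ climbs over $B$ at $c$. No arc climbs over two bars of the cover. Indeed, if one climbed over $\bar B_i$ and $\bar B_j$, with $h(\bar B_i)\le h(\bar B_j)$, then any $\lambda_k$ climbing over $\bar B_j$ would climb over $\bar B_i$ too, contrary to (ii). Also $\tau_B(c)=\sum_i\tau(\bar B_i)$, by (ii). By Theorem T, the number sought is therefore
\[
\T_B(c)-\sum_i\T(\bar B_i)=\mu_B(c)-\sum_i\mu(\bar B_i)
=m_B(c)+\sum_i[n(\bar B_i)-m(\bar B_i)].\qedhere
\]
\end{proof}

\section{Discussions.}\label{Disc}

\subsection{Collinear points}
By Lemma \ref{charge}, a point is collinear precisely when the charges in its trunk cancel. A single charge is never zero, so a collinear point supports a bar of finite height. Going upward through collinear bars, and stopping at the non-collinear ones, thus always produces a cover.

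\begin{example}
The following is an instance of \cite[Example 1.1]{KP}:
\begin{align*}
f&=(x+y)(x-y^2+y^3)(x+y^2+y^3),\\
g&=(x-y)(x-y^2-y^3)(x+y^2-y^3).
\end{align*}
The roots $\pm y$ have charges $\pm3$. The other four form two pairs, $y^2\pm y^3$ and $-y^2\pm y^3$, each with charges $\pm6$. So the bar of height $2$ is collinear, and the bar $B$ of height $1$ has
\[
\mer_B(z)=\frac3{z-1}-\frac3{z+1}=\frac6{z^2-1}.
\]
Its collinear point $0$ is covered by the two bars of height $3$, each having $n=2$, $m=0$. Four polar roots climb over $B$ at $0$, and all four are bounded by both of these bars.
\end{example}

\subsection{Two classical cases}\label{Special}
If $g=y$, then $J=-f_x$, every charge is $-1$, and \eqref{key} is the formula for $-f_x/f$. If $l$ trunks grow on $B$, then $\mer_B$ has $l$ poles and $l-1$ zeros. Theorem T says that $l-1$ polar roots climb over $B$ at points where no trunk grows. This is the lemma of Kuo and Lu \cite[Lemma 3.3]{KL}.

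If $f=\prod(x-a_iy)$ and $g=\prod(x-b_jy)$, then \eqref{key}, at $y=1$, reads
\[
\frac{J}{fg}=\sum_{j=1}^q\frac{p}{x-b_j}-\sum_{i=1}^p\frac{q}{x-a_i}.
\]
This is the formula by which B\^ocher \cite{Bo} interprets the roots of the Jacobian as points of equilibrium between attracting and repelling particles.

\subsection{Meromorphic case}
Now let $f,g$ be monic polynomials in $x$ over $\C((y))$, with $fg$ having simple roots. Following \cite[\S8.3]{KP}, replace $x$ by $xy^{-d}$, where $d$ is a large integer. All roots of $f$, $g$, and $J$ are multiplied by $y^d$, and so acquire positive order. We arrive at \eqref{fg} with $u_1=u_2=1$, $E_1=-pd$, $E_2=-qd$.

Lemma \ref{fractions} holds with $H=0$ and needs no division, since $\deg_xJ<N$. Lemma \ref{charge} is unchanged. If there is a non-collinear bar, then some charge is non-zero, so $J\not\equiv0$. The proofs in \S\ref{Proofs} therefore apply, \emph{provided that $\T_B$ counts all the roots of $J$}.

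By the computation of $r_k$, a root $\beta_j$ (resp.\ $\alpha_i$) is a root of $J$ exactly when $f$ (resp.\ $g$) is constant along it. If this does not occur, the proviso changes nothing. It never affects Theorems N and C, because a root of $J$ which climbs over $B$ at the given point, and is bounded by the postbar or by the cover, cannot be one of the $\lambda_k$.

For Theorem T the proviso, which is not made in \cite[\S8.3]{KP}, cannot be dropped. Start from the pair $x$, $x^2+y^{-1}x+1$, and take $d=2$:
\[
f=y^{-2}x,\qquad g=y^{-4}(x^2+xy+y^4),\qquad J=y^{-6}x.
\]
The roots $0$, $-y^3+\cdots$, $-y+\cdots$ have charges $0$, $1$, $-1$. On the bar $B$ of height $1$ we find $\tau_B(0)+\mu_B(0)=2-1=1$. The root of $J$ so counted is $x=0$, which is a root of $f$ and hence not polar.

\end{document}
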